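\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{thm}[theo]{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\L{{\mathcal L}}
\def\K{{\mathcal K}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-resolution analyses and products of projections]{Projective multi-resolution analyses arising from\\ infinite products of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Raeburn construct a projective multi-resolution analysis in a Hilbert module from a submodule which satisfies a refinement equation exactly. We show that, over any $C^*$-algebra, it suffices for the iterated refinement equations to hold approximately, with errors whose squares have sum less than $1$. The exponent $2$, the constant $1$ and our bound on the distance to an exact analysis are all best possible. We deduce a criterion, involving no filter or scaling function, for a power of a dilation to have a finitely generated analysis. We also determine the initial modules for all sufficiently expanding dilations associated to a cocompact group of isometries, which need not be abelian.
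\end{abstract}

\maketitle

\section*{Introduction}

A multi-resolution analysis starts from a space $V_0$ which is contained in its own dilate. Packer and Rieffel \cite{PR} observed that $V_0$ may be a non-free projective module over $C(\T^n)$, and realised every non-zero finitely generated projective module in this way for diagonal dilations of $\R^2$. Packer did the same for scalar dilations of $\R^3$ \cite{Pac}. Dutkay and R{\o}ysland obtained projective analyses from matrix-valued filters whose transfer operators satisfy spectral conditions \cite{DR}, and Wood studied wavelets in modules over group $C^*$-algebras \cite{Wood}.

The most general construction we know is that of Larsen and Raeburn \cite[Theorem~2.3]{LR}. They take a correspondence $M$ over a $C^*$-algebra $A$, and regard an isomorphism $D:X\to X\otimes_AM$ of Hilbert modules as a dilation. Their input is an embedding $Q_0:Y\to X$ and an adjointable isometry $T:Y\to Y\otimes_AM$ satisfying the refinement equation $DQ_0=(Q_0\otimes\id)T$. Their conclusion is that the dilates of $Y$ generate a copy of a direct limit $Y_\infty$, which has a projective multi-resolution analysis. This leaves the problem of finding an exact solution $(T,Q_0)$, which in examples is usually the hard part.

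Here we obtain the same conclusion from an approximate solution. Suppose that $Y$ is a complemented submodule of $X$, and let $p_k$ be the projection onto its $k$th dilate. The refinement equation says that the errors $\epsilon_k=\|(1-p_k)p_0\|$ all vanish. Our main result, Theorem~\ref{main}, implies that if
\[
\sum_{k=1}^\infty\epsilon_k^2<1,
\]
then the products $p_k\cdots p_1p_0$ converge in norm, and the range of the limit is the initial module of a projective multi-resolution analysis. This module is isomorphic to $Y$, its dilates generate the same submodule of $X$, and its projection is within $(\sum\epsilon_k^2)^{1/2}$ of $p_0$. There is no restriction on $A$ or $M$, and the isometry $T$ is now part of the conclusion.

None of the numerical features of this statement can be improved. The distance estimate is attained. There is a dilation of the standard module $\ell^2(A)$ for which $\sum\epsilon_k^2=1$ with $Y$ free of rank one, but which has no finitely generated analysis at all. And for every decreasing sequence which is not square-summable, there is an example whose errors are bounded by that sequence, and in which no power of the dilation has a finitely generated analysis.

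Our starting point is a known estimate for finite products of projections. It appears in Grasedyck's work on low-rank approximation of tensors \cite{Gra} and underlies Sen's non-commutative union bound \cite{Sen}; see \cite{Gao} for refinements, and \cite{VC} for a similar estimate for matrix product states. That estimate shows that the products stay near $p_0$. What we add is an averaging argument which uses the dilation to prove that they converge in norm.

The paper is arranged as follows. Section~\ref{prelim} translates the theorem of Larsen and Raeburn into the language of projections, and Section~\ref{mainsec} contains the main theorem. In Section~\ref{powers} we show that, for modules such as $\ell^2(A)$, some power of $D$ has a finitely generated analysis exactly when the dilates of one compact operator under some power of $D$ approximate a dense set of vectors at a square-summable rate. The examples proving optimality are in Section~\ref{sharp}; they also show that passing to a power cannot be avoided. In Section~\ref{groups} we turn to modules over $C^*(\Gamma)$, where $\Gamma$ could be a crystallographic group or a lattice in a nilpotent Lie group. We find that a finitely generated projective module occurs as the initial module for all sufficiently expanding dilations if it does not vanish at the trivial representation, and never occurs otherwise.

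\subsection*{Conventions}
Hilbert modules are right modules, their isomorphisms preserve inner products, and our reference for them is \cite{Lance}. We write $\L(X)$ and $\K(X)$ for the adjointable and compact operators, and $\Theta_{x,y}$ for the operator $z\mapsto x\cdot\langle y,z\rangle$. We put $|x|^2=\langle x,x\rangle$ for a vector and $|b|^2=b^*b$ for an operator, and often use the inequality $|\sum_{i=1}^nx_i|^2\leq n\sum_{i=1}^n|x_i|^2$. The identity on $M^{\otimes k}$ is $\id_k$. Kasparov's stabilisation theorem says that $X\oplus\ell^2(A)\cong\ell^2(A)$ when $X$ is countably generated. From Section~\ref{powers} onwards $A$ is unital, so that a complemented submodule is finitely generated and projective precisely when its projection is compact.

\section{Dilations and increasing projections}\label{prelim}

Let $M$ be a correspondence over $A$. A \emph{dilation} of a Hilbert $A$-module $X$ is an isomorphism $D:X\to X\otimes_AM$. Its powers $D^k:X\to X\otimes_AM^{\otimes k}$ are defined by $D^0=\id$ and $D^{k+1}=(D^k\otimes\id)D$, and are themselves dilations. Following \cite{LR}, a \emph{projective multi-resolution analysis} for $(X,D)$ is a sequence of submodules $V_k=D^{-k}(V_0\otimes_AM^{\otimes k})$, $k\geq0$, with dense union, such that $V_0$ is complemented in $X$ and each $V_k$ is a complemented submodule of $V_{k+1}$. We call $V_0$ the \emph{initial module}, and say that the analysis is \emph{finitely generated} if $V_0$ is finitely generated and projective.

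\begin{thm}[{\cite[Theorem~2.3]{LR}}]\label{LRthm}
Let $T:Y\to Y\otimes_AM$ be adjointable and inner-product preserving. The direct limit $(Y_\infty,\iota^k)$ of $(Y\otimes_AM^{\otimes k},T\otimes\id_k)$ has a dilation $R$ with $R\iota^{k+1}=\iota^k\otimes\id$, for which the ranges of the $\iota^k$ form a projective multi-resolution analysis. If $D$ is a dilation of $X$ and $Q_0:Y\to X$ is an inner-product preserving map with
\begin{equation}\label{refine}
DQ_0=(Q_0\otimes\id)T,
\end{equation}
then there is an inner-product preserving map $Q:Y_\infty\to X$ with $Q\iota^k=D^{-k}(Q_0\otimes\id_k)$ and $DQ=(Q\otimes\id)R$.
\end{thm}

A dilation determines a unital endomorphism of $\L(X)$:
\[
\theta(b)=D^{-1}(b\otimes\id)D.
\]
The endomorphism determined by $D^k$ is $\theta^k$. If $p$ is the projection onto $Y$, then $\theta^k(p)$ is the projection onto $D^{-k}(Y\otimes_AM^{\otimes k})$. As in \cite{Arv}, a projection $P$ is called \emph{increasing} if $P\leq\theta(P)$. Thus the analyses for $(X,D)$ correspond to the increasing projections $P$ such that $\theta^k(P)x\to x$ for all $x\in X$.

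\begin{lemma}\label{dictionary}
Suppose that $P\in\L(X)$ is an increasing projection and $Q_0$ is an isomorphism of $Y$ onto $PX$. Then $T:=(Q_0^*\otimes\id)DQ_0$ is adjointable, preserves inner products and satisfies \eqref{refine}. The map $Q$ of Theorem~\ref{LRthm} carries the range of $\iota^k$ onto $\theta^k(P)X$, and $Y_\infty$ onto the closure of $\bigcup_k\theta^k(P)X$.
\end{lemma}

\begin{proof}
The map $Q_0:Y\to X$ has adjoint $Q_0^{-1}P$, and
\[
(Q_0\otimes\id)T=(P\otimes\id)DQ_0=D\theta(P)Q_0=DQ_0.
\]
This is \eqref{refine}, and it forces $T$ to preserve inner products. The rest follows from the formula for $Q\iota^k$.
\end{proof}

\section{Exact analyses from approximate ones}\label{mainsec}

Given a projection $p$, we write $p_k=\theta^k(p)$ and $q_k=1-p_k$. Since $\|pq_kp\|=\|q_kp\|^2$, the hypothesis of our main theorem holds whenever $\sum_{k\geq1}\|q_kp\|^2<1$.

\begin{thm}\label{main}
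Suppose that $M$ is a correspondence over a $C^*$-algebra $A$, that $D:X\to X\otimes_AM$ is a dilation, and that $Y$ is a complemented submodule of $X$ with projection $p$. Suppose that $\sum_{k\geq1}pq_kp$ converges in norm, and that
\begin{equation}\label{kappa}
\kappa:=\Big\|\sum_{k=1}^\infty pq_kp\Big\|<1.
\end{equation}
Let $X_0$ be the closed span of the dilates $p_kX$, $k\geq0$.

\textnormal{(a)} The products $p_k\cdots p_1p_0$ converge in norm. The range $V_0$ of their limit is complemented and isomorphic to $Y$, and its projection $P$ satisfies
\[
\|P-p\|\leq\kappa^{1/2}.
\]
The submodules $V_k=D^{-k}(V_0\otimes_AM^{\otimes k})$ form a projective multi-resolution analysis for $X_0$.

\textnormal{(b)} There are an adjointable inner-product preserving map $T:Y\to Y\otimes_AM$ and an isomorphism $Q$ of the associated direct limit $Y_\infty$ onto $X_0$ such that $DQ=(Q\otimes\id)R$ and $Q\iota^k$ has range $V_k$.
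\end{thm}

An increasing projection has $\kappa=0$, and then $P=p$. So a Hilbert module is isomorphic to an initial module for $(X,D)$ \emph{if and only if} it has a complemented copy in $X$ which satisfies the hypotheses of the theorem and has $X_0=X$.

For the proof we need the estimate of \cite{Gra,Sen} in operator-valued form.

\begin{lemma}\label{union}
If $e_1,\dots,e_l$ are projections in $\L(X)$ and $x$ belongs to $X$ or to $\L(X)$, then
\[
|x-e_l\cdots e_1x|^2\leq\sum_{k=1}^l|(1-e_k)x|^2.
\]
\end{lemma}

\begin{proof}
Put $z_0=0$ and $z_k=x-e_k\cdots e_1x$. Then $z_k=(1-e_k)x+e_kz_{k-1}$ is an orthogonal sum, so $|z_k|^2\leq|(1-e_k)x|^2+|z_{k-1}|^2$.
\end{proof}

We prove convergence under a weaker hypothesis than that of the theorem, for use in Section~\ref{powers}. Call $v\in\L(X)$ or $v\in X$ \emph{$p$-summable} if
\[
\sigma(v):=\sum_{k=1}^\infty|q_kv|^2
\]
converges in norm. The $p$-summable operators form a linear space.

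\begin{prop}\label{product}
Suppose that the projection $p$ is a norm limit of $p$-summable operators. Then $g_l:=p_l\cdots p_1p_0$ converges in norm to a contraction $g$ satisfying $g=\theta(g)p$. For every $p$-summable operator $v$ we have $|v-\theta(g)v|^2\leq\sigma(v)$, and for every $p$-summable vector $x$ we have $\theta^m(g)x\to x$.
\end{prop}

\begin{proof}
For $n\geq1$ put $\eta_n=\sup_{l>n}\|p-p_l\cdots p_{n+1}p\|$. If $v$ is a $p$-summable operator, Lemma~\ref{union} gives
\[
\eta_n\leq2\|p-v\|+\Big\|\sum_{k>n}|q_kv|^2\Big\|^{1/2}.
\]
Hence $\eta_n\to0$. Next, the differences $d_j:=g_{j-1}-g_j=q_jg_{j-1}$ satisfy $|d_j|^2=|g_{j-1}|^2-|g_j|^2$, and therefore
\begin{equation}\label{pythag}
\sum_{j=1}^l|d_j|^2\leq1\quad\text{for all }l.
\end{equation}

Suppose that $l>j+n$, and write $c=p_l\cdots p_{j+n+1}$. Then
\[
g_j-g_l=(g_j-cg_j)+c(g_j-g_{j+n}).
\]
Since $g_j=p_jg_j$, the first term equals $\theta^j(p-p_{l-j}\cdots p_{n+1}p)g_j$, which has norm at most $\eta_n$. Thus
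\[
|g_j-g_l|^2\leq2\eta_n^2+2n\sum_{i=1}^n|d_{j+i}|^2.
\]
The bound \eqref{pythag} does not by itself make any one $d_j$ small in norm, so we average over $j$. With $a_m=m^{-1}\sum_{j=0}^{m-1}g_j$, we find that for all $l\geq m+n$,
\[
|a_m-g_l|^2\leq\frac1m\sum_{j=0}^{m-1}|g_j-g_l|^2\leq2\eta_n^2+\frac{2n^2}{m}.
\]
Choosing first $n$ and then $m$ large shows that $\{g_l\}$ is Cauchy.

The identity $g_{l+1}=\theta(g_l)p$ gives $g=\theta(g)p$. Finally, $\theta^m(g)=\lim_lp_l\cdots p_m$, so Lemma~\ref{union} gives $|v-\theta^m(g)v|^2\leq\sum_{k\geq m}|q_kv|^2$ for every $p$-summable operator or vector $v$. This contains both remaining assertions.
\end{proof}

\begin{lemma}\label{range}
In the situation of Proposition~\ref{product}, suppose that $\|p-g\|<1$. Then $gX$ is the range of an increasing projection $P$ such that $PX\cong pX$ and $\|P-p\|\leq\|p-g\|$. The closure of $\bigcup_k\theta^k(P)X$ contains every $p$-summable vector, and is contained in the closed span of the $p_kX$.
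\end{lemma}

\begin{proof}
We have $g=gp$ and $\|p-pg\|<1$. So $pg$, and hence $g^*g\geq(pg)^*(pg)$, is invertible in the corner $p\L(X)p$. Put $u=g(g^*g)^{-1/2}$, with the inverse taken in the corner, and $P=uu^*$. Then $u^*u=p$, so $P$ is a projection, and $u$ is an isomorphism of $pX$ onto $PX=gX$. From
\[
\theta(P)g=\theta(Pg)p=\theta(g)p=g
\]
we deduce that $P\leq\theta(P)$.

The element $c=pu$ is invertible in the corner, so $cc^*$ and $c^*c$ are unitarily equivalent there. Hence
\[
\|(1-P)p\|^2=\|p-cc^*\|=\|p-c^*c\|=\|(1-p)P\|^2.
\]
The two terms in $P-p=P(1-p)-(1-P)p$ have orthogonal ranges, as do their adjoints. Therefore
\[
\|P-p\|=\|(1-P)p\|=\|(1-P)(p-g)\|\leq\|p-g\|.
\]

Since $g=Pg$ and $P\in g\L(X)$, we have $\theta^k(P)X=\theta^k(g)X$. A $p$-summable vector $x$ is the limit of the vectors $\theta^k(g)x$. On the other hand, for any $x$ the vector $\theta^k(g)x$ is the limit of the vectors $\theta^k(g_l)x\in p_{k+l}X$.
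\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The operator $p$ is itself $p$-summable, so Proposition~\ref{product} applies, and $|p-g|^2=|p-\theta(g)p|^2\leq\sigma(p)$. Thus $\|p-g\|\leq\kappa^{1/2}<1$, and Lemma~\ref{range} provides $P$. Every $x\in p_jX$ is $p$-summable, because $\sum_{k>j}|q_kx|^2$ converges to $\langle x,\theta^j(\sigma(p))x\rangle$. So the last part of Lemma~\ref{range} says that $\bigcup_k\theta^k(P)X$ has closure $X_0$. Now Lemma~\ref{dictionary} and Theorem~\ref{LRthm} give (b) and the rest of (a).
\end{proof}

The embedding $Q_0$ in Theorem~\ref{LRthm} is not assumed to be adjointable, and we can allow the same generality. If \eqref{refine} holds, then the next result applies with $S_k=(T\otimes\id_{k-1})\cdots(T\otimes\id)T$ and every $\epsilon_k=0$.

\begin{cor}\label{nonadj}
Let $D$ be a dilation of $X$ and let $Q_0:Y\to X$ preserve inner products. Suppose there are adjointable maps $S_k:Y\to Y\otimes_AM^{\otimes k}$ such that the numbers $\epsilon_k=\|D^kQ_0-(Q_0\otimes\id_k)S_k\|$ satisfy $\sum_{k\geq1}\epsilon_k^2<1$. Let $X_0$ be the closed span of the ranges of the maps $Q_k=D^{-k}(Q_0\otimes\id_k)$. Then there are an adjointable inner-product preserving map $T:Y\to Y\otimes_AM$ and an isomorphism $Q:Y_\infty\to X_0$ with $DQ=(Q\otimes\id)R$.
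\end{cor}

\begin{proof}
A bounded module map $E$ satisfies $|Ey|^2\leq\|E\|^2|y|^2$ \cite[Theorem~2.8]{Pas}. So $\|E\|^2\langle y,z\rangle-\langle Ey,Ez\rangle$ is a semi-inner product. Its Gram matrices are positive, and it follows that $\|E\otimes\id_j\|\leq\|E\|$. Taking $E=Q_0-Q_kS_k$ and using $Q_{j+k}=D^{-j}(Q_k\otimes\id_j)$, we get
\begin{equation}\label{shifted}
\|Q_j-Q_{j+k}(S_k\otimes\id_j)\|\leq\epsilon_k.
\end{equation}
In particular, the ranges of the $Q_k$ with $k\geq1$ span a dense submodule of $X_0$. Since $DQ_{k+1}=Q_k\otimes\id$, the map $D$ restricts to a dilation of $X_0$.

For $z\in Y\otimes_AM^{\otimes j}$, put $y_k=S_{j+k}^*(S_k\otimes\id_j)z$. By \eqref{shifted},
\[
\langle y,y_k\rangle=\langle Q_{j+k}S_{j+k}y,\,Q_{j+k}(S_k\otimes\id_j)z\rangle\to\langle Q_0y,Q_jz\rangle
\]
uniformly for $\|y\|\leq1$. Hence $y_k$ converges, and its limit represents the map $y\mapsto\langle Q_0y,Q_jz\rangle$. The vectors $x$ for which $y\mapsto\langle Q_0y,x\rangle$ is represented by an element of $Y$ form a closed subspace, so $Q_0:Y\to X_0$ is adjointable. The projection $p=Q_0Q_0^*\in\L(X_0)$ satisfies $\|q_kp\|=\|q_k(Q_0-Q_kS_k)\|\leq\epsilon_k$, and Theorem~\ref{main} applies.
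\end{proof}

Taking $Y$ free of rank one gives an existence theorem for the filters and scaling functions which form the input to \cite[Corollary~2.6]{LR}.

\begin{cor}
Suppose that $A$ is unital and acts unitally on $M$, that $D$ is a dilation of $X$, and that $\phi\in X$ satisfies $\langle\phi,\phi\rangle=1$. Write $\phi\otimes m_k$ for the projection of $D^k\phi$ onto $\phi\otimes M^{\otimes k}$. If $\sum_{k\geq1}(1-\langle m_k,m_k\rangle)$ converges to an element of norm less than $1$, then there are $m\in M$ and $\phi'\in X$ with
\[
\langle m,m\rangle=\langle\phi',\phi'\rangle=1\quad\text{and}\quad D\phi'=\phi'\otimes m,
\]
such that the dilates of $\phi'\cdot A$ and those of $\phi\cdot A$ have the same closed span.
\end{cor}

\begin{proof}
For $p=\Theta_{\phi,\phi}$ we have $\langle\phi,q_k\phi\rangle=1-\langle m_k,m_k\rangle$. Apply Theorem~\ref{main} with $Y=\phi\cdot A\cong A$, and take $m=T1$ and $\phi'=Q\iota^01$.
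\end{proof}

\section{Finitely generated analyses for powers of a dilation}\label{powers}

If we are willing to replace $D$ by a power, then we need neither the bound on $\kappa$ nor a candidate $Y$. The operator $h$ below plays the role of a quasi-interpolation operator. It need not be idempotent or self-adjoint.

\begin{thm}\label{criterion}
Suppose that $D$ is a dilation of $X$ and that $\K(X)$ has an approximate identity of projections. Then the following are equivalent.
\begin{enumerate}
\item[(a)] For some $N\geq1$, $(X,D^N)$ has a finitely generated projective multi-resolution analysis.
\item[(b)] There are $n\geq1$ and $h\in\K(X)$ such that $\sum_k|x-\theta^{nk}(h)x|^2$ converges in $A$ for a dense set of $x\in X$.
\end{enumerate}
If \textnormal{(b)} holds, then \textnormal{(a)} holds for every sufficiently large multiple $N$ of $n$.
\end{thm}

The assumption on $\K(X)$ holds for $X=\ell^2(A)$. When $M$ is finitely generated and projective it is necessary for (a), because the projections onto the $V_k$ are then compact. For the proof we need a standard lemma.

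\begin{lemma}\label{ideal}
Let $\I$ be a left ideal, not necessarily closed, in a unital $C^*$-algebra. If $f$ is a projection and $b\in\I$ satisfies $\|b^*b-f\|<1/2$, then $\I$ contains a projection $q\leq2b^*b$ which is unitarily equivalent to $f$.
\end{lemma}

\begin{proof}
The spectrum of $b^*b$ lies within $\|b^*b-f\|$ of $\{0,1\}$. So $q=\chi_{[1/2,\infty)}(b^*b)$ is a multiple of $b^*b$ by a continuous function of $b^*b$. It satisfies $q\leq2b^*b$ and $\|q-f\|<1$, and projections at distance less than $1$ are unitarily equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Given (a), take $n=N$ and let $h$ be the projection onto $V_0$. For $x\in\bigcup_kV_k$, the series in (b) has finitely many non-zero terms.

Assume (b). Replacing $D$ by $D^n$, we may take $n=1$. Choose a compact projection $e$ with $\|(1-e)h\|$ so small that $b=(1-e)(1-h)$ satisfies $\|b^*b-(1-e)\|<1/2$. Lemma~\ref{ideal} gives a projection $q\leq2|1-h|^2$ such that $p=1-q$ is compact. Since $|q_kx|^2\leq2|x-\theta^k(h)x|^2$, the $p$-summable vectors are dense. If $x$ is $p$-summable then so is every $\Theta_{x,y}$, and hence the compact operator $p$ is a limit of $p$-summable operators.

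Choose a $p$-summable $v$ with $\|p-v\|<1/4$, and then $N_0$ with $\|\sum_{k\geq N_0}|q_kv|^2\|<1/4$. Let $N\geq N_0$. Summability for $\theta$ implies summability for $\theta^N$, so Proposition~\ref{product} applies to $D^N$. The resulting $g$ satisfies
\[
\|p-g\|=\|(1-\theta^N(g))p\|\leq2\|p-v\|+\Big\|\sum_{k\geq1}|q_{Nk}v|^2\Big\|^{1/2}<1.
\]
By Lemma~\ref{range}, $gX\cong pX$ is an initial module for $(X,D^N)$.
\end{proof}

\begin{remark}
Condition (a) also says something about $D$ itself. Let $P$ be the projection onto the initial module for $D^N$, and give the direct sum $X^N$ the dilation $(x_0,\dots,x_{N-1})\mapsto(Dx_1,\dots,Dx_{N-1},Dx_0)$. The projection $\bigoplus_{j=0}^{N-1}\theta^j(P)$ is increasing for this dilation, and its dilates converge strongly to $1$. The diagonal in $X^N$ is a copy of $(X,D)$. So, when $M$ is finitely generated and projective, $(X,D)$ is a direct summand of a direct limit $(Y_\infty,R)$ with $Y$ finitely generated and projective.
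\end{remark}

\section{The bounds are best possible}\label{sharp}

We begin with the estimate for $\|P-p\|$.

\begin{example}
Let $A=M_2(\C)\oplus\C\oplus\C$ and $\theta(a,s,t)=(\diag(s,t),t,t)$. This is the endomorphism determined by the dilation $Dx=1\otimes x$ of $X=A$, where $M$ is $A$ with left action through $\theta$. For $0\leq\kappa<1$, let $e$ be the projection onto the vector $(\kappa^{1/2},(1-\kappa)^{1/2})$, and put $p=(e,0,1)$. Then $p_1=(\diag(0,1),1,1)$ and $p_2=1$, so the norm in \eqref{kappa} is $\kappa$. The only increasing projection $P$ with $PX\cong pX$ is $(\diag(0,1),0,1)$, and it satisfies $\|P-p\|=\kappa^{1/2}$.
\end{example}

\subsection{The constant}
When $\kappa=1$ there may be no finitely generated analysis of any isomorphism type, even for the standard module and the identity correspondence. In particular, one cannot always take $N=n$ in Theorem~\ref{criterion}.

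\begin{prop}\label{constant}
There are a unital $C^*$-algebra $A$, a dilation $D$ of $X\cong\ell^2(A)$ with $M=A$, and a projection $p$ with $pX\cong A$, such that $p\leq p_k$ for all $k\geq2$ and $\bigcup_kp_kX$ is dense, but $(X,D)$ has no finitely generated projective multi-resolution analysis.
\end{prop}

Here $\sum_k\|q_kp\|^2=\|q_1p\|^2\leq1$, and Theorem~\ref{main} forces equality. The construction uses the non-trivial field of Hilbert spaces of Dixmier and Douady \cite{DD}. We exploit the fact that such a field can become trivial when doubled, as R{\o}rdam did in \cite{Ror}.

\begin{proof}
\emph{The dilation.} Let $C$ be the algebra of continuous functions on $\prod_{i\geq1}S^2$, let $L_i$ be the pull-back of the Hopf line bundle from the $i$th factor, and let $F$ be the Hilbert-module direct sum of the section modules of the $L_i$. Every complex bundle of rank $2$ over $S^2$ has a nowhere vanishing section. Hence $F\oplus F$ has $\ell^2(C)$ as a summand, and $F\oplus F\cong\ell^2(C)$ by stabilisation. Put
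\[
G=C\oplus F,\qquad \G=L^2(\T)\otimes G=\bigoplus_{j\in\Z}z^j\otimes G.
\]
Let $U\in\L(\G)$ be multiplication by $z$, and let $\Pi_k$ be the projection onto the summands with $j<k$. Let $w$ be the unitary which is $U$ on $L^2(\T)\otimes C$ and $1$ on $L^2(\T)\otimes F$. The $C^*$-algebra
\[
B=\{b\in C([0,1],\L(\G)):b(1)=wb(0)w^*\}
\]
contains $U$ as a constant function.

Choose an orthonormal basis $\{\xi_n:n\in\Z\setminus\{0\}\}$ for $(z^0\otimes F)\oplus(z\otimes F)$, and put $\xi_0=z^0\otimes1_C$. Let $f$ be the projection onto the closed submodule generated by $\{\xi_n:n<0\}$. The bilateral shift on $\ell^2(\Z)$ is joined to the identity by a norm-continuous path of unitaries. So on the closed submodule generated by all the $\xi_n$ there is such a path $u_s$ with $u_0=1$ and $u_1\xi_n=\xi_{n+1}$. Put $p(s)=\Pi_0+u_sfu_s^*$. Then
\[
p(1)=\Pi_0+\Theta_{\xi_0,\xi_0}+f=wp(0)w^*,
\]
so $p$ is a projection in $B$. For $k\in\Z$, the projections $p_k=U^kpU^{-k}$ satisfy
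\begin{equation}\label{window}
\Pi_k\leq p_k(s)\leq\Pi_{k+2}.
\end{equation}
Hence $p_j\leq p_k$ whenever $k\geq j+2$.

Let $A=pBp$, and let $X$ be the closure of $\bigcup_kp_kBp$, with $\langle x,y\rangle=x^*y$. Define $D:X\to X=X\otimes_AA$ by $Dx=U^*x$. Left multiplication identifies the closed span of $XX^*$ in $B$ with $\K(X)$, and $\theta$ becomes conjugation by $U$. We have $pX=A$, and the assertions about the $p_k$ hold.

\emph{The module is standard.} The module $X$ is the direct sum of $A$ and the modules $(p_{4k+4}-p_{4k})X$, $k\geq0$. These are all isomorphic to $(p_4-p)X$, which is a summand of $p_4X\cong A$. By stabilisation it suffices to show that $(p_4-p)X$ has $A$ as a summand, and for this we need only an isometry $t\in B$ with $tt^*\leq p_4-p$. Choose adjointable isometries $t_1,t_2$ of $\G$ into $(z^2\otimes F)\oplus(z^3\otimes F)\cong\ell^2(C)$ with orthogonal ranges. Rotating $t_1$ to $t_2$, and then $t_2$ to $t_1w^*=wt_1w^*$, gives a path of isometries $t\in B$. It satisfies $tt^*\leq p_4-p$ by \eqref{window}.

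\emph{There is no analysis.} Suppose that $P\in\K(X)$ is an increasing projection with $\theta^k(P)x\to x$ for all $x$. Compactness gives $\|P(1-p_k)\|\to0$, and taking $x=p$ gives $\|(1-P)p_{-k}\|\to0$. Put $H(s)=P(s)-\Pi_0$ and $\Delta_k=\Pi_k-\Pi_{-k}$. Then \eqref{window} implies that
\begin{equation}\label{local}
\sup_s\|H(s)-\Delta_kH(s)\Delta_k\|\to0.
\end{equation}

For $|\lambda|<1$, consider the unitary $b_\lambda=(U^*-\bar\lambda)(1-\lambda U^*)^{-1}$ in $B$. Since $P$ is increasing, $U^*P=PU^*P$. As $b_\lambda$ is a power series in $U^*$, we also have $b_\lambda P=Pb_\lambda P$. So
\[
E_\lambda=P-b_\lambda Pb_\lambda^*
\]
is a projection in $B$ which depends continuously on $\lambda$. Define an isometry $k_\lambda:G\to\G$ by
\[
k_\lambda\xi=\frac{(1-|\lambda|^2)^{1/2}\,\bar z}{1-\lambda\bar z}\otimes\xi.
\]
In a Hardy space, the complement of the range of a Blaschke factor is spanned by a reproducing kernel. Hence $\Pi_0-b_\lambda\Pi_0b_\lambda^*=k_\lambda k_\lambda^*$.

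Write $\lambda=r\zeta$ with $\zeta\in\T$, and let $o(1)$ denote a term whose norm tends to $0$ as $r\to1$, uniformly in $s$ and $\zeta$. The operator $b_\lambda+\bar\lambda$ is multiplication by a function of $L^2$-norm $(1-r^2)^{1/2}$, so $b_\lambda\Delta_k=-\bar\zeta\Delta_k+o(1)$ for each $k$. By \eqref{local}, $b_\lambda H(s)b_\lambda^*=H(s)+o(1)$. Also, the squared modulus of the function defining $k_\lambda$ is the Poisson kernel at $\lambda$, so $\|Uk_\lambda-\zeta k_\lambda\|^2=2-2r$. With $w_\zeta=\zeta\oplus1\in\L(C\oplus F)$, we conclude that
\begin{equation}\label{boundary}
E_\lambda(s)=k_\lambda k_\lambda^*+o(1)\quad\text{and}\quad wk_\lambda=k_\lambda w_\zeta+o(1).
\end{equation}

Because the disc $|\lambda|\leq r$ is contractible, there are unitaries $v_\lambda\in B$, depending continuously on $\lambda$ in this disc, with $v_\lambda E_rv_\lambda^*=E_\lambda$. Define a continuous map $\eta:[0,1]\times\T\to G$ by
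\[
\eta(s,\zeta)=k_{r\zeta}^*\,v_{r\zeta}(s)\,k_r(1_C\oplus0).
\]
From \eqref{boundary} and $v_\lambda(1)=wv_\lambda(0)w^*$ we get
\[
|\eta(s,\zeta)|^2=1+o(1)\quad\text{and}\quad\eta(1,\zeta)=w_\zeta\eta(0,\zeta)+o(1).
\]
Fix $r$ close to $1$ and add $s(w_\zeta\eta(0,\zeta)-\eta(1,\zeta))$ to $\eta(s,\zeta)$. We then have $\eta(1,\zeta)=w_\zeta\eta(0,\zeta)$ exactly, and $|\eta|^2\geq1/2$.

The range of $\eta$ is compact. So for large $n$ we still have $|\eta|^2\geq1/4$ after discarding the components in $L_i$ for $i>n$. Fixing all but the first $n$ coordinates in $\prod S^2$, we obtain a nowhere vanishing section of $L_0\oplus L_1\oplus\dots\oplus L_n$ over $\T^2\times(S^2)^n$. Here $L_0$ is the line bundle over $\T^2$ formed by gluing $(0,\zeta,c)$ to $(1,\zeta,\zeta c)$, which has degree $\pm1$. But the Euler class $\prod_{i=0}^nc_1(L_i)$ generates the top cohomology of $\T^2\times(S^2)^n$, so there is no such section.
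\end{proof}

The algebra in this example is far from commutative. We do not know whether a power is needed in Theorem~\ref{criterion} when $A$ is commutative with finite-dimensional spectrum and $X=\ell^2(A)$.

\subsection{The exponent}
No rate of decay slower than a square-summable one suffices in Theorem~\ref{main} or Theorem~\ref{criterion}. The mechanism is the one behind Kakutani's dichotomy for product measures \cite{Kak}.

\begin{prop}\label{exponent}
Let $\{\epsilon_k\}$ be a non-increasing sequence of positive numbers with $\sum_k\epsilon_k^2=\infty$. There are a commutative unital $C^*$-algebra $A$, a correspondence $M$ which is free of rank $3$ as a right module, a dilation $D:X\to X\otimes_AM$ and a projection $p$ with $pX\cong A$, such that $\|q_kp\|\leq\epsilon_k$ for all $k\geq1$ and $p_kx\to x$ for all $x$, but no $(X,D^N)$ has a finitely generated projective multi-resolution analysis.
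\end{prop}

\begin{proof}
Passing to a smaller sequence, we may assume that $\epsilon_1\leq1/2$ and $\epsilon_k\to0$. By monotonicity, $\sum\epsilon_k^2$ diverges along every arithmetic progression. So we can cut $\N=\{1,2,\dots\}$ into consecutive intervals $I_j$ of lengths $2l_j$ in such a way that $l_j\to\infty$ and $\delta_j:=\epsilon_{\max I_j}$ satisfies $\sum_j\delta_j^2=\infty$. (Use each even length in turn, until the intervals of that length have contributed $1$ to the sum.)

Attach to each $n\in\N$ a copy of $H=\C^3$, with basis $e_0,e_1,e_2$. In $H^{\otimes I_j}$ consider the unit vector
\[
\psi_j=(1-\delta_j^2)^{1/2}e_0^{\otimes2l_j}+\delta_j2^{-l_j/2}\sum_{\mu\in\{1,2\}^{l_j}}e_\mu\otimes e_\mu,
\]
where $e_\mu=e_{\mu_1}\otimes\dots\otimes e_{\mu_{l_j}}$. Let $H_n$ be the infinite tensor product of the copies of $H$ at $n,n+1,\dots$, formed with respect to the vectors $\psi_j$. Then $H_n=H\otimes H_{n+1}$. For $n\in I_j$, put
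\[
\Omega_n=e_0\otimes\dots\otimes e_0\otimes\psi_{j+1}\otimes\psi_{j+2}\otimes\cdots\in H_n.
\]
The distance from $\Omega_n$ to $H^{\otimes k}\otimes\Omega_{n+k}$ is $0$ if $n+k\in I_j$, and is $\delta_i$ if $n+k\in I_i$ with $i>j$. In both cases it is at most $\epsilon_k$.

Let $A=\ell^\infty(\N)$, and let $M=\ell^\infty(\N,H)$ with left action $(a\cdot m)_n=a_{n+1}m_n$. In the Hilbert $A$-module of bounded sequences $x_n\in H_n$, let $X$ be the closed span of the sequences $(\xi_n\otimes\Omega_{n+k})_n$ with $k\geq0$ and $\xi\in\ell^\infty(\N,H^{\otimes k})$. By the distance estimate, those with $k\geq1$ already span a dense submodule. So $x\otimes m\mapsto(m_n\otimes x_{n+1})_n$ is an isomorphism of $X\otimes_AM$ onto $X$, and we let $D$ be its inverse. For $p=\Theta_{\Omega,\Omega}$, the operator $p_k$ acts on $H_n$ as the projection onto $H^{\otimes k}\otimes\Omega_{n+k}$. Thus $\|q_kp\|\leq\epsilon_k$. Consequently $\|q_{j+k}p_j\|\leq\epsilon_k$, and $p_kx\to x$ for all $x\in X$.

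Suppose that $V$ is an initial module for $D^N$ with $r$ generators. The spaces $V(n)=\{x_n:x\in V\}$ have dimension at most $r$, and $V(n)\subset H^{\otimes Nk}\otimes V(n+Nk)$ for all $k$. Choose $n$ and a unit vector $y\in V(n)$. For every $i\geq0$, the tensor $y\in H^{\otimes i}\otimes H_{n+i}$ then has rank at most $\rho:=3^Nr$.

For intervals $I_j$ beyond $n$, let $\pi_j$ be the projection on $H_n$ which projects the factor $H^{\otimes I_j}$ onto $\psi_j$. The $\pi_j$ commute, and $\prod_{j\geq J}\pi_j\to1$ strongly as $J\to\infty$. Fix $J$ such that $y_\infty=\prod_{j\geq J}\pi_j\,y$ is non-zero, and for $j\geq J$ put $y_j=\prod_{i\geq J,\,i\neq j}\pi_i\,y$. The vectors $y_j-y_\infty$ are images of $y$ under mutually orthogonal projections, so
\begin{equation}\label{bessel}
\sum_{j\geq J}\|y_j-y_\infty\|^2\leq1.
\end{equation}

Now split $H_n$ as a tensor product at the middle of $I_j$. The vector $y_j$ is obtained from $y$ by a tensor product of two operators, so it has rank at most $\rho$. On the other hand, $y_\infty$ has the singular value $\|y_\infty\|\delta_j2^{-l_j/2}$ with multiplicity $2^{l_j}$. The squared distance from a tensor to the tensors of rank at most $\rho$ is the sum of the squares of all but its $\rho$ largest singular values. Hence
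\[
\|y_j-y_\infty\|^2\geq\|y_\infty\|^2\delta_j^2(1-\rho2^{-l_j}).
\]
Since $l_j\to\infty$ and $\sum\delta_j^2=\infty$, this contradicts \eqref{bessel}.
\end{proof}

\section{Modules arising from group actions}\label{groups}

Let $\Gamma$ be a discrete group acting effectively, properly and cocompactly by isometries on a connected Riemannian manifold $Z$ of positive dimension. An \emph{expansion with factor $\lambda>1$} is a diffeomorphism $\beta$ of $Z$ which multiplies volume by a constant $J$, satisfies $d(\beta z,\beta z')\geq\lambda d(z,z')$, and has $\beta\Gamma\beta^{-1}\subset\Gamma$. Examples come from crystallographic groups, and from expanding automorphisms of nilpotent Lie groups which map a lattice into itself.

Fix a relatively compact fundamental domain $F$ with non-empty interior, whose boundary lies in finitely many compact pieces of smooth hypersurfaces. To construct one, cover $Z$ by the translates of finitely many small geodesic balls. In each ball take a polyhedral fundamental cone, in normal coordinates, for the stabiliser of the centre, and remove the translates of the earlier balls. For bounded $\rho$, the $\rho$-neighbourhood of $\partial F$ has volume $O(\rho)$.

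Let $A=C^*(\Gamma)$. On the space $L^2_c(Z)$ of compactly supported $L^2$-functions, define
\[
(\xi\cdot\gamma)(z)=\xi(\gamma z),\qquad\langle\xi,\eta\rangle=\sum_{\gamma\in\Gamma}\Big(\int_Z\overline{\xi(\gamma z)}\eta(z)\,dz\Big)\gamma.
\]
Cutting $Z$ into translates of $F$ identifies the completion $X$ with $L^2(F)\otimes A$. It also shows that, on functions supported in a fixed compact set, the norm of $X$ is at most a constant times the $L^2$-norm. For $\Gamma=\Z^n$ acting on $\R^n$, the Fourier transform takes $X$ to the module $\Xi$ of \cite{PR}.

An expansion induces an endomorphism $\alpha(\gamma)=\beta\gamma\beta^{-1}$ of $A$. It has a transfer operator $L$ given by $L(\alpha(\gamma))=\gamma$ and $L(\gamma)=0$ for $\gamma\notin\alpha(\Gamma)$. Let $M_L$ be Exel's correspondence \cite{Exel}, the completion of $A$ for the inner product $L(a^*b)$ with right action through $\alpha$. By \cite[Lemma~3.2]{LR}, the map $x\otimes a\mapsto x\cdot a$ identifies $X\otimes_AM_L$ with the completion of $X$ for $L(\langle\cdot,\cdot\rangle)$, and identifies $b\otimes\id$ with $b$. The bijection
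\[
D_\beta\xi=J^{-1/2}\,\xi\circ\beta^{-1}
\]
of $L^2_c(Z)$ preserves the $L^2$-norm and satisfies $D_\beta(\xi\cdot\gamma)=(D_\beta\xi)\cdot\alpha(\gamma)$. Hence $L(\langle D_\beta\xi,D_\beta\eta\rangle)=\langle\xi,\eta\rangle$, and $D_\beta$ extends to a dilation of $X$. On operators which preserve $L^2_c(Z)$, its endomorphism is $\theta_\beta(b)=D_\beta^{-1}bD_\beta$.

We write $\tau:A\to\C$ for the trivial representation, and apply it entrywise to matrices.

\begin{thm}\label{groupthm}
Let $e\in M_r(A)$ be a projection, and let $Y=eA^r$.

\textnormal{(a)} If $\tau(e)=0$, then there is no expansion $\beta$ for which $Y$ is isomorphic to an initial module for $(X,D_\beta)$.

\textnormal{(b)} If $\tau(e)\neq0$, then there is a constant $\lambda_0$ such that $Y$ is isomorphic to an initial module for $(X,D_\beta)$ for every expansion $\beta$ with factor $\lambda>\lambda_0$. In particular, this holds for all large powers of any one expansion.
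\end{thm}

\begin{proof}
Put $\phi_1=\operatorname{vol}(F)^{-1/2}\chi_F$, so that $\langle\phi_1,\phi_1\rangle=1$.

(a) The bounded functional $I(x)=\tau(\langle\phi_1,x\rangle)$ is a multiple of the integral on $L^2_c(Z)$. Hence $I(D_\beta^{-1}(x\otimes\gamma))=J^{-1/2}I(x)$, first for $x\in L^2_c(Z)$ and then for all $x\in X$. So if $I$ vanishes on $V_k$, it vanishes on $V_{k+1}=D_\beta^{-1}(V_k\otimes_AM_L)$. If $V_0\cong Y$, then $\tau(\langle x,x\rangle)=0$ on $V_0$, and $I$ vanishes on $V_0$ by the Cauchy--Schwarz inequality. Since $I(\phi_1)=1$, the union of the $V_k$ is not dense.

(b) Call $\phi_1$ and the elements of $C_c^\infty(Z)$ \emph{test functions}; they are dense in $X$. Let $\I$ be the set of $b\in\L(X)$ such that for each test function $\xi$ there is a constant $c$ with
\[
\|\theta_\beta^k(b)\xi\|\leq c\lambda^{-k/2}
\]
for all $k\geq1$, all $\lambda>1$ and all expansions $\beta$ with factor $\lambda$. This is a left ideal.

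For $\gamma\in\Gamma$ put $E_\gamma=\Theta_{\phi_1\cdot\gamma,\phi_1}$. We claim that $1-E_\gamma\in\I$. On $\delta^{-1}\gamma^{-1}F$, the function $E_\gamma\xi$ equals the mean of $\xi$ over $\delta^{-1}F$. Let $\ell$ be the diameter of $F\cup\gamma^{-1}F$. Because $\beta$ scales volume by a constant, $(\theta_\beta^k(E_\gamma)\xi)(z)$ is the mean of $\xi$ over a set whose points all lie within $\rho=\ell\lambda^{-k}$ of $z$. So $\xi-\theta_\beta^k(E_\gamma)\xi$ is supported within $\ell$ of the support of $\xi$. If $\xi$ is smooth, this difference is uniformly $O(\rho)$. If $\xi=\phi_1$, it is uniformly bounded and vanishes off the $\rho$-neighbourhood of $\partial F$. In either case its $L^2$-norm, and hence its norm in $X$, is $O(\rho^{1/2})$, with a constant independent of $\beta$ and $k$. This proves the claim.

Choose smooth functions $\phi_2,\dots,\phi_r$ supported in the interior of $F$ such that $\phi_1,\dots,\phi_r$ are orthonormal in $L^2(F)$. They are then orthonormal in $X$, and define an adjointable isometry $\Phi:A^r\to X$. Consider the left ideal
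\[
\J=\{a\in M_r(A):\Phi a\Phi^*\in\I\}.
\]
If $e_{11}$ denotes the first matrix unit, then
\[
\Phi(1-e_{11})\Phi^*=\Phi\Phi^*(1-E_1)\quad\text{and}\quad\Phi(1-\gamma)e_{11}\Phi^*=E_1-E_\gamma.
\]
So $\J$ contains $1-e_{11}$ and every $(1-\gamma)e_{11}$. The elements $1-\gamma$ span a dense subspace of $\ker\tau$, and hence the closure of $\J$ contains every matrix whose first column has entries in $\ker\tau$.

Conjugating $e$ by a scalar unitary, we may assume that $\tau(e)$ fixes the first basis vector of $\C^r$. Then $1-e$ is in the closure of $\J$. By Lemma~\ref{ideal}, $\J$ contains a projection $f$ which is unitarily equivalent to $1-e$. The projection $p=\Phi(1-f)\Phi^*$ satisfies $pX\cong Y$ and
\[
1-p=(1-\Phi\Phi^*)(1-E_1)+\Phi f\Phi^*\in\I.
\]
Therefore $\theta_\beta^k(p)\xi\to\xi$ for every test function $\xi$, so the dilates of $pX$ span a dense submodule of $X$. Moreover, there is a constant $c$, independent of $\beta$ and $k$, such that
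\[
\|\theta_\beta^k(1-p)p\|\leq\sum_{i=1}^r\|\theta_\beta^k(1-p)\phi_i\|\leq c\lambda^{-k/2}.
\]
The squares of these errors have sum at most $c^2/(\lambda-1)$, so Theorem~\ref{main} applies whenever $\lambda>\lambda_0:=1+c^2$.
\end{proof}

\begin{remark}
The obstruction in (a) does affect non-zero modules: if $\gamma\in\Gamma$ has order $2$, take $e=(1-\gamma)/2$. The constant $\lambda_0$ in (b) depends on $Y$, and the theorem does not decide which modules with $\tau(e)\neq0$ occur for an expansion whose factor is small.
\end{remark}

\end{document}
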